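# Folded Periodic Shadowing Sensitivity Analysis of Hyperbolic Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic shadowing (Lasagna, Sharma and Meyers, J. Comput. Phys. 391, 119, 2019) estimates the parameter derivative of a long-time average by solving the sensitivity equations with periodic boundary conditions. This problem can be singular and, like other shadowing methods, it misses part of the derivative. Corrections with convergence guarantees exist for maps, but those for flows assume decay of correlations. We present a variant, folded periodic shadowing, in which the loop is closed by running the adjoint equation back along the trajectory. The resulting problem is never singular, and its Green matrix supplies the missing term. We prove that the method converges to the true derivative on every hyperbolic attractor of a smooth flow, whether or not the flow is mixing. For a time span $T$, the error is $O(\sqrt{\log T/T})$ in every $L^q$ norm and is asymptotically normal, with a variance that can be estimated from the same trajectory. Exactly solvable examples show that the original method can diverge exponentially with positive probability, and that the shadowing term alone can have the wrong sign.

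## 1. Introduction

Design and control studies of chaotic systems often ask how a long-time average responds to a parameter. Integrating the linearised equations from a fixed initial condition does not answer this question, because the solution grows exponentially [2]. Averaging many short integrations converges very slowly [3].

Shadowing methods look for a bounded solution of the linearised equations instead. Least Squares Shadowing (LSS) and its non-intrusive form find it by minimisation [4, 5, 6]. Lasagna, Sharma and Meyers [1] impose periodic boundary conditions and obtain an error of the form $C_1/T+C_0/\sqrt T$. Their boundary value problem can be singular, so that $C_1$ has a heavy tail. They leave open how to remove the singularities and how well the multiple-shooting system is conditioned.

It has since been understood that these methods have a systematic error even under uniform hyperbolicity [7, 8]. A perturbation moves the trajectories, and it also changes their statistical weights. The second effect is a sum of correlations over all time lags. For diffeomorphisms it is computed by the space-split [9, 10] and fast response [11] algorithms. If the lags are cut at $L$, the truncation error is exponentially small in $L$ and the sampling error is of order $\sqrt{L/T}$, which balances at $\sqrt{\log T/T}$.

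Less is known for flows, the setting of [1]. Ruelle [12] proved that the derivative exists and expressed it by analytic continuation, without assuming mixing. The computable formulas of Ni [13] and of Ni and Tong [14], which are the closest earlier work, integrate a correlation function over time and assume that it decays. A space-split scheme for flows is studied numerically in [15]. Decay of correlations is false for some hyperbolic attractors, and the standard theorems on exponential mixing need further geometric hypotheses [16]. To our knowledge, no single-trajectory method has been proved to converge to the true derivative for all hyperbolic attractors of flows.

This paper gives such a method, with a rate, bounds on all moments and a limit law. It needs neither the unstable subspace nor its dimension, and it settles the two questions left open in [1]. The main observation is that decay of correlations is unnecessary. The power spectrum of a hyperbolic flow is always analytic near zero frequency, so a lag window that suppresses all other frequencies has exponentially small bias.

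Several ingredients are borrowed. The splitting of the derivative into a shadowing term and a covariance is due to Ruelle and Ni [12, 7]. Flat-top lag windows come from spectral estimation [17], and their Gaussian regularisation from sampling theory [18]. Differentiating a determinant through an antiperiodic Green matrix is standard in fermion Monte Carlo [19].

Sections 2 and 3 derive the tangent and adjoint methods. Section 4 states and proves the main result, Section 5 gives the examples, and Section 6 concludes. Technical steps are in the appendices. No numerical experiments are reported.

## 2. Folded periodic shadowing: tangent sensitivity method

Consider the system
$$\dot x=f(x,p),\qquad x\in\mathbb R^N,$$
and an observable $J(x,p)$, with $f$ and $J$ smooth. We want the derivative $\mathcal J^\infty_{\mathrm dp}$ of the long-time average $\mathcal J^\infty(p)$ at $p=0$. Subscripts $x$ and $p$ denote partial derivatives, evaluated along a reference trajectory $x(t)$, $0\le t\le T$, on which $f\neq0$.

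Allowing for a time dilation $\eta$, the sensitivity equations are $\dot y=f_xy+f_p+\eta f$. In [1], $\eta$ is an unknown constant. Here we set it by a phase feedback. Fix any $\kappa>0$ and put
$$g=\kappa f/|f|^2,\qquad \eta=-g^\top y,\qquad A=f_x-fg^\top .$$
The equations become
$$\dot y=Ay+f_p. \tag{1}$$
Let $Y(t,s)$ be the propagator of $A$, and let $M=Y(T,0)$.

To close the loop, we return from $T$ to $0$ with the adjoint equation and impose antiperiodicity on the doubled loop:
$$\dot y=Ay+f_p,\qquad \dot z=-A^\top z,\qquad z(T)=y(T),\qquad z(0)=-y(0). \tag{2}$$
This is the *folded problem*. Since $z(0)=M^\top z(T)$, it reduces to a linear system for $y(0)$ with matrix $I+M^\top M$. It therefore has a unique solution $y_T$ for every trajectory and every $T$, with or without hyperbolicity. It is a relative of LSS, since $y_T$ minimises $|y(0)|^2+|y(T)|^2$ among the solutions of (1). We write $\eta_T=-g^\top y_T$.

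The correction uses the Green matrix of the same problem. Drop the forcing in (2), impose a jump $y(t^+)-y(t^-)=v$, and define $\Pi_T(t)v=-y(t^-)$. Explicitly,
$$\Pi_T(t)=Y(t,0)(I+M^\top M)^{-1}M^\top Y(T,t).$$
A variation $\delta A$ changes $\frac12\log\det(I+M^\top M)$ by $\int_0^T\operatorname{tr}(\Pi_T\,\delta A)\,dt$, so $\Pi_T$ measures changes in the total expansion along the trajectory. The relevant variation of $A$, derived in Section 4.2, is
$$K[y]=f_{xp}+f_{xx}[y]-(g^\top y)f_x-(f_xy+f_p)g^\top ,$$
where $f_{xx}[y]$ is the derivative of the Jacobian in the direction $y$. We set
$$\psi_T=\operatorname{tr}\big(\Pi_TK[y_T]\big).$$

It remains to choose a lag window. Fix a unit of time and let $L\ge1$. Let $\tau_L(t)$ equal $1$ for $|t|\le L$, vanish for $|t|\ge3L$, and be linear in between. Let $\gamma_L$ be the centred Gaussian density of variance $L$. The window is
$$w=\gamma_L*\tau_L .$$
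With $\bar J$ the average of $J$ over $[0,T]$, the folded periodic shadowing sensitivity is
$$
\begin{aligned}
\mathcal J^{T,\mathrm F}_{\mathrm dp}={}&\frac1T\int_0^T\big[J_p+J_xy_T+\eta_T(J-\bar J)\big]dt\\
&-\frac1T\int_0^T\!\!\int_0^Tw(t-s)\big(J(t)-\bar J\big)\psi_T(s)\,ds\,dt .
\end{aligned}\tag{3}
$$
The first line is the usual shadowing estimate and the second is the correction. Appendix A shows how to obtain $y_T$ and $\Pi_T$ in $O(N^3T)$ operations.

## 3. Folded periodic shadowing: adjoint sensitivity method

With many parameters it is preferable to eliminate $y_T$. The matrix $\Pi_T$ and the filtered signal
$$\Omega(s)=\int_0^Tw(t-s)\big(J(t)-\bar J\big)dt$$
do not depend on which parameter is varied. Collect the terms of (3) that are linear in $y_T$ into a vector $k(t)$, defined by
$$k^\top v=J_xv-(J-\bar J)g^\top v-\Omega\operatorname{tr}\Big(\Pi_T\big(f_{xx}[v]-(g^\top v)f_x-f_xvg^\top\big)\Big).$$
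The adjoint problem is
$$\dot\zeta=A\zeta,\qquad \dot\lambda=-A^\top\lambda-k,\qquad \lambda(T)=\zeta(T),\qquad \lambda(0)=-\zeta(0).$$
It is (2) with the forcing moved to the return leg, so it is never singular and uses the same factorisation.

Because $\zeta^\top z$ is constant, the boundary conditions give $\lambda(T)^\top y_T(T)=\lambda(0)^\top y_T(0)$. Integrating $\frac{d}{dt}(\lambda^\top y_T)=\lambda^\top f_p-k^\top y_T$ then yields
$$\mathcal J^{T,\mathrm F}_{\mathrm dp}=\frac1T\int_0^T\Big[J_p+\big(\lambda+\Omega\,\Pi_T^\top g\big)^\top f_p-\Omega\operatorname{tr}(\Pi_Tf_{xp})\Big]dt .$$
This equals (3) exactly. The additional adjoint solve that [1] needs for the period gradient does not arise.

## 4. Error analysis

Let $\varphi_t$ be the flow at $p=0$. We assume that it has a *hyperbolic attractor* $\Lambda$. This is a compact, transitive, attracting set that contains no equilibrium, is not a single closed orbit, and carries a uniformly hyperbolic splitting $E^s\oplus\mathbb Rf\oplus E^u$. No mixing of the flow is assumed.

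Let $\mu$ be the Sinai–Ruelle–Bowen (SRB) measure, and let $\|\cdot\|_q$ be the norm of $L^q(\mu)$, taken over the initial condition. The positive constants $C$ and $c$ may change from line to line and never depend on $T$ or $L$. The error is
$$\mathcal E^T=\mathcal J^{T,\mathrm F}_{\mathrm dp}-\mathcal J^\infty_{\mathrm dp}.$$

The main result involves a Hölder function $\psi$, the limit of $\psi_T$ constructed in Section 4.1. It also involves the asymptotic covariance $\sigma$, defined in (F3) below. We write $a=J-\mu(J)$.

**Theorem.** *There are constants $c,\beta>0$, depending on $f$, $J$ and $\kappa$, with the following properties.*

*(i) For every $q<\infty$ and $1\le L\le T^{1/3}$,*
$$\|\mathcal E^T\|_q\le C_q\Big(e^{-cL}+\sqrt{L/T}\Big).$$
*In particular, $L=\beta\log T$ gives $\|\mathcal E^T\|_q=O(\sqrt{\log T/T})$.*

*(ii) If $x(0)$ has law $\mu$ and $\beta\log T\le L=o(T^{1/3})$, then $\sqrt{T/L}\,\mathcal E^T$ converges in law to a centred normal variable with variance*
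$$V=\tfrac{10}{3}\big[\sigma(a,a)\sigma(\psi,\psi)+\sigma(a,\psi)^2\big].$$

*(iii) Let $L=\beta\log T$ or $L=(\log T)^2$. For Lebesgue-almost every $x(0)$ in the basin of $\Lambda$ and every $\epsilon>0$, we have $\mathcal E^T=O(T^{-1/2+\epsilon})$ as $T\to\infty$ through the integers.*

Any larger $\beta$ also works, and the choice $L=(\log T)^2$ needs no knowledge of the constants.

The proof uses four published facts, none of which requires the flow to mix.

**(F1) Coding** ([20]; [12, §§9–12]; see also [21]). There is a mixing subshift of finite type $(\Sigma,S)$ with the following structure for small $p$.

- There are Hölder maps $\pi_p$, from $\Sigma$ to the attractor, and $r_p>0$. The flow carries $\pi_p\xi$ to $\pi_pS\xi$ in time $r_p(\xi)$. We call this passage a *lap*, and write $\hat b(\xi)$ for the integral of a function $b$ over it.
- Let $U_p(\xi)$ be the logarithm of the unstable Jacobian of the lap. Then $-U_p$ has zero pressure.
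- If $\nu_p$ is the equilibrium state of $-U_p$, the SRB measure is the image of $\nu_p(d\xi)\,dt/\nu_p(r_p)$ on $0\le t<r_p(\xi)$.
- The functions $r_p$, $U_p$ and the lap integral of $J(\cdot,p)$ are $C^1$ in $p$ with values in a Hölder space.

Reference [12] writes $f$ affine in $p$, but the implicit function argument there does not use this. We drop the subscript at $p=0$.

**(F2) Equilibrium states** [22]. There is $\theta<1$ such that
$$|\nu(E\cap E')-\nu(E)\nu(E')|\le C\theta^n\nu(E)\nu(E')$$
whenever $E$ depends on the coordinates $\le0$ and $E'$ on those $\ge n$. With $U'=\partial_pU_p|_{p=0}$, the derivative of the pressure is $-\nu(U')$, and for Hölder $G$,
$$\partial_p\nu_p(G)=-\sum_{n\in\mathbb Z}\operatorname{Cov}_\nu(G,U'\circ S^n).$$
A Hölder function that sums to zero on every periodic orbit is a Hölder coboundary (Livšic's theorem).

**(F3) Invariance principle** [23]. For Hölder $b_1,b_2$ of zero mean, the process $T^{-1/2}\int_0^{Ts}(b_1,b_2)\circ\varphi_t\,dt$ converges in law to a planar Brownian motion with covariances
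$$\sigma(b_i,b_j)=\frac1{\nu(r)}\sum_{n\in\mathbb Z}\nu\big(\hat b_i\cdot\hat b_j\circ S^n\big).$$

**(F4) Analyticity at zero frequency** ([24]; [12, §5]). For such $b_1,b_2$, the function $\int_0^\infty e^{i\omega t}\mu(b_1\circ\varphi_t\cdot b_2)\,dt$, defined for $\operatorname{Im}\omega>0$, extends holomorphically to a neighbourhood of $\omega=0$.

We first control the effect of the boundary conditions and then identify the true derivative. Next we bound the fluctuations and the bias of the window. Section 4.5 combines these estimates.

### 4.1. The shadowing error

**Lemma 1.** *There is a Hölder field of projectors $\Pi$ on $\Lambda$, invariant under $Y$, such that*
$$|Y(t,s)(I-\Pi(s))|+|Y(s,t)\Pi(t)|\le Ce^{-c(t-s)},\qquad s\le t. \tag{4}$$
*Equation (1) has a unique solution bounded on $\mathbb R$. It is given by a Hölder vector field $y_*$ on $\Lambda$.*

*Proof.* Let $\dot v=f_xv$. Since $\dot f=f_xf$ and $g^\top f=\kappa$, the vector $v+hf$ is a solution for the matrix $A$ exactly when
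$$\dot h=-\kappa h-g^\top v.$$
Hence $E^s\oplus\mathbb Rf$ is invariant and uniformly contracted. For $v\in E^u$, choose
$$h(t)=-\int_{-\infty}^te^{-\kappa(t-s)}g^\top v(s)\,ds,$$
which satisfies $|h(t)|\le C|v(t)|$. The vectors $v+hf$ form an invariant complement that is uniformly transverse and uniformly expanded. Let $\Pi$ project onto it along $E^s\oplus\mathbb Rf$. This proves (4), and the Green formula for exponential dichotomies gives $y_*$.

For the Hölder property, take two points of $\Lambda$ at distance $d$. Along their orbits, the coefficients of (1) differ by at most
$$C\min(1,de^{C|t|})\le Cd^\alpha e^{c|t|/2}$$
for small $\alpha>0$. The difference of the two bounded solutions is a bounded solution with a forcing of this size. By (4) it is $O(d^\alpha)$ at $t=0$. The same argument applies to the bounded homogeneous solution with a jump $v$ at time $0$, whose left limit is $-\Pi v$. ∎

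Define the Hölder functions
$$\eta_*=-g^\top y_*,\qquad j=J_p+J_xy_*+\eta_*a,\qquad \psi=\operatorname{tr}\big(\Pi K[y_*]\big).$$

**Lemma 2.** *For every $x(0)\in\Lambda$ and $0<t<T$,*
$$|y_T-y_*|+|\Pi_T-\Pi|+|\psi_T-\psi|\le C\big(e^{-ct}+e^{-c(T-t)}\big). \tag{5}$$

*Proof.* Let $(y,z)$ solve the folded problem, either with the forcing $f_p$ or with a jump $v$, $|v|=1$. Let $\tilde y$ be the solution bounded on $\mathbb R$ with the same forcing or jump. Then $|\tilde y|\le C$, and $e=y-\tilde y$ solves $\dot e=Ae$.

The product $z^\top e$ is constant. Equating its values at $0$ and $T$ and using the boundary conditions gives
$$|e(0)|^2+|e(T)|^2=-\tilde y(0)^\top e(0)-\tilde y(T)^\top e(T). \tag{6}$$
By the Cauchy–Schwarz inequality, $|e(0)|+|e(T)|\le C$. Now write
$$e(t)=Y(t,0)(I-\Pi)e(0)+Y(t,T)\Pi e(T)$$
and apply (4). The forced case bounds $y_T-y_*$, and the jump case bounds $\Pi_T-\Pi$. The bound on $\psi_T-\psi$ follows from these two. ∎

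Thus the counterpart of the heavy-tailed constant $C_1$ of [1] is bounded deterministically.

### 4.2. The true sensitivity

The next formula is a version of the decomposition in [12, 14]. We must check that the function $\psi$ produced by the algorithm is the right one.

**Lemma 3.** *We have $\mu(\psi)=0$ and*
$$\mathcal J^\infty_{\mathrm dp}=\mu(j)-\sigma(a,\psi). \tag{7}$$

*Proof.* Let $x(t)$ be a closed orbit in $\Lambda$ with period $\Theta$, not necessarily minimal. Consider the $\Theta$-periodic equation
$$\dot X=\big[1-g(t)^\top(X-x(t))\big]f(X,p).$$
At $p=0$ it has the solution $x(t)$, with linearisation $A$. By (4), $A$ has no Floquet multiplier on the unit circle. The implicit function theorem gives periodic solutions $X_p$, smooth in $p$, and $\partial_pX_p=y_*$ at $p=0$.

The bracket equals $\chi_p=1+p\eta_*+O(p^2)$. So $X_p$ traces the continuation of the closed orbit, with physical time element $\chi_p\,dt$. It follows that
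$$\partial_p\int_0^\Theta\big[J(X_p,p)-\mu(J)\big]\chi_p\,dt\,\Big|_{p=0}=\int_0^\Theta j\,dt. \tag{8}$$

The linearisation about $X_p$ is
$$A_p=\chi_pf_x(X_p,p)-f(X_p,p)g^\top ,$$
and $\partial_pA_p=K[y_*]$ at $p=0$. The linear systems with matrices $A_p$ and $\chi_pf_x$ both preserve the line spanned by $f(X_p,p)$, and they agree on the quotient by this line. For small $p$, the first system contracts the line. Hence the multipliers of $A_p$ outside the unit circle are exactly the unstable multipliers of the perturbed orbit.

Let $M_p$ be the monodromy matrix of $A_p$, and let $D_p$ be the modulus of the product of these multipliers. First-order perturbation of the invariant subspace gives, at $p=0$,
$$\partial_p\log D_p=\operatorname{tr}\big(\Pi(0)M_0^{-1}\partial_pM_p\big)=\int_0^\Theta\operatorname{tr}\big(\Pi K[y_*]\big)dt=\int_0^\Theta\psi\,dt. \tag{9}$$

Now let $G_p$ be the lap integral of $J(\cdot,p)-\mu(J)$ for the perturbed flow. On a periodic orbit of $S$, the sum of $G_p$ is the integral differentiated in (8), and the sum of $U_p$ is $\log D_p$. By Livšic's theorem, $\partial_pG_p|_{p=0}-\hat j$ and $U'-\hat\psi$ are coboundaries.

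The pressure is zero for all $p$, so $\nu(U')=0$ and therefore $\mu(\psi)=0$. Finally, (F1) gives
$$\mathcal J^\infty(p)-\mu(J)=\nu_p(G_p)/\nu_p(r_p),\qquad \nu(G_0)=0 .$$
Differentiate this using (F2). Coboundaries contribute neither to means nor to sums of covariances, so the result is (7). ∎

### 4.3. Fluctuations of time averages

We need a moment bound in which the Hölder norm enters only through its logarithm. It is proved in Appendix B.

**Lemma 4.** *Fix $q\ge2$ and a Hölder exponent $\alpha$. Suppose that $\mu(F)=0$, $\|F\|_q\le m$ and $\|F\|_{C^\alpha}\le me^\ell$ with $\ell\ge1$. Then, for $n,T\ge1$,*
$$\Big\|\max_{k\le n}\Big|\sum_{i<k}\hat F\circ S^i\Big|\Big\|_{L^q(\nu)}\le Cm\sqrt{n\ell}, \tag{10}$$
$$\Big\|\int_0^TF\circ\varphi_t\,dt\Big\|_q\le Cm\sqrt{T\ell}+C\|F\|_\infty . \tag{11}$$

In particular, the time integral of a fixed Hölder function of zero mean is $O(\sqrt T)$ in every $L^q$.

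### 4.4. Bias of the window

The correlation function $R(t)=\mu(a\circ\varphi_t\cdot\psi)$ need not be integrable, and need not tend to zero. The window nevertheless recovers $\sigma(a,\psi)$ with exponential accuracy.

**Lemma 5.** *For $L\ge1$,*
$$\Big|\int w(t)R(t)\,dt-\sigma(a,\psi)\Big|\le Ce^{-cL}.$$

*Proof.* By the spectral theorem, $R(t)=\int e^{i\omega t}\varrho(d\omega)$ for a finite complex measure $\varrho$. The Poisson integrals of $\varrho$ are
$$\frac1{2\pi}\int e^{-\epsilon|t|-i\omega t}R(t)\,dt .$$
They converge weakly to $\varrho$ as $\epsilon\downarrow0$. By (F4), applied to positive and negative times, they converge uniformly near $\omega=0$ to a holomorphic function. So for some $\delta\le1$, the measure $\varrho$ has a density $h$ on $(-2\delta,2\delta)$ that is holomorphic in the disc $|\omega|<2\delta$.

By (F3) and the fourth-moment bound in (11), followed by Fejér's theorem,
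$$\sigma(a,\psi)=\lim_{T\to\infty}\frac1T\,\mu\Big(\int_0^Ta\circ\varphi_t\,dt\int_0^T\psi\circ\varphi_t\,dt\Big)=2\pi h(0).$$

We have $\int wR\,dt=\int\tilde w\,d\varrho$, where
$$\tilde w(\omega)=\int w(t)e^{i\omega t}dt=e^{-L\omega^2/2}\,\frac{\cos L\omega-\cos3L\omega}{L\omega^2}.$$
The frequencies $|\omega|>\delta$ contribute $O(e^{-L\delta^2/2})$, whatever $\varrho$ is there.

On $[-\delta,\delta]$, write $h(\omega)=h(0)+\omega h'(0)+\omega^2h_2(\omega)$ with $h_2$ holomorphic. The linear term integrates to zero. The constant term gives $2\pi h(0)w(0)+O(e^{-L\delta^2/2})$, and $|w(0)-1|\le2e^{-L/2}$.

The remaining term is a linear combination of the integrals
$$\frac1L\int_{-\delta}^{\delta}h_2(\omega)\,e^{-L\omega^2/2\pm inL\omega}\,d\omega,\qquad n=1,3 .$$
Deform the path to $\omega=u\pm iv$, where $v=(\delta-|u|)/2$. There the exponential has modulus
$$e^{L(v^2-u^2)/2-nLv}\le e^{-L(u^2+v)/2}.$$
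Since $u^2+v$ has a positive minimum on this path, each integral is $O(e^{-cL})$. ∎

### 4.5. Proof of the theorem

It suffices to treat $q\ge2$. By (5), replacing $y_T,\eta_T,\psi_T$ by $y_*,\eta_*,\psi$ changes (3) by $O(L/T)$, because $w\ge0$ and $\int w=4L$.

Next replace $\bar J$ by $\mu(J)$. By (11), $\|\bar J-\mu(J)\|_{2q}\le CT^{-1/2}$, so the first line of (3) changes by $O(T^{-1/2})$ in $L^q$. In the second line, $\bar J-\mu(J)$ multiplies
$$\frac{4L}T\int_0^T\psi\,dt+O(L^2/T),$$
where we used $\int|t|w\,dt\le CL^2$. Since $\mu(\psi)=0$, the product is $O(L^2/T)$ in $L^q$. After these replacements the first line is the time average of $j$, which equals $\mu(j)+O(T^{-1/2})$ in $L^q$.

The double integral can now be written as a time average. Let $u=\gamma_L*(1_{[-L,L]}/2L)$, so that $w=u*1_{[-2L,2L]}$, and put
$$F=\Big(\int u(t)\,a\circ\varphi_t\,dt\Big)\Big(\int_{-2L}^{2L}\psi\circ\varphi_s\,ds\Big). \tag{12}$$
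Then $\mu(F)=\int wR\,dt$. The integral $\int_0^TF\circ\varphi_t\,dt$ differs from $\iint_{[0,T]^2}w(t-s)a(t)\psi(s)\,ds\,dt$ only through end effects, which are at most
$$C\int\!\!\int_{-2L}^{2L}u(t)\,(|t|+|s|)\,ds\,dt\le CL^2 .$$
Combining these estimates with Lemmas 3 and 5 gives, in $L^q$,
$$\mathcal E^T=-\frac1T\int_0^T\big(F-\mu(F)\big)\circ\varphi_t\,dt+O\big(e^{-cL}+T^{-1/2}+L^2/T\big). \tag{13}$$

By (11) and Minkowski's inequality, the two factors in (12) have $L^{2q}$ norms $O(L^{-1/2})$ and $O(L^{1/2})$. Hence $\|F\|_q\le C$, and clearly $\|F\|_\infty\le CL$.

The Lipschitz constant of $\varphi_t$ on $\Lambda$ is at most $Ce^{C|t|}$, and $\int u(t)e^{C|t|}dt\le e^{C'L}$. So $\|F\|_{C^\alpha}\le e^{C''L}$. Lemma 4, with $m=O(1)$ and $\ell=O(L)$, bounds the first term of (13) by $C\sqrt{L/T}$. Since $L^2/T\le\sqrt{L/T}$ for $L\le T^{1/3}$, part (i) follows.

Take $\beta=\max(1,1/c)$. Under the hypotheses of (ii), the remainder in (13) is $o(\sqrt{L/T})$. Appendix C shows that the first term satisfies the stated limit law.

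Part (i) with large $q$, Markov's inequality and the Borel–Cantelli lemma give (iii) for $\mu$-almost every $x(0)$. Appendix D extends this to the basin. ∎

### 4.6. Discussion on the probability distribution of the sensitivity

The analysis in [1] predicts an error with neither mean nor variance. Here all moments are finite, and error bars are available. Lemma 5 and the argument of Section 4.5 apply equally to the pairs $(a,a)$ and $(\psi,\psi)$. The window in (3) therefore yields consistent estimates of all three covariances in $V$, and hence a consistent estimate $\hat V$. When $V>0$, the interval
$$\mathcal J^{T,\mathrm F}_{\mathrm dp}\pm1.96\sqrt{\hat VL/T}$$
has asymptotic coverage 95%. Part (ii) also shows that the rate in (i) is exact for this estimator when $V>0$.

Equation (7) bears on the Lorenz experiments of [1], which found a bias for the parameter $\rho$ and none for a parameter that only rescales a coordinate. A coordinate change leaves all multipliers fixed. By (9), $\hat\psi$ is then a coboundary and the correction vanishes. Other perturbations can have a nonzero correction even under uniform hyperbolicity, as noted in [7]. The Lorenz attractor itself contains an equilibrium and is not covered by the theorem.

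## 5. Analytical examples

Let $\vartheta\in\mathbb R/\mathbb Z$, let $\zeta$ lie in the complex unit disc, and consider the solenoid map
$$\Phi(\vartheta,\zeta)=\big(2\vartheta,\ \zeta/4+e^{2\pi i\vartheta}/2\big).$$
Form its suspension with a coordinate $s\in[0,1]$ and vector field $\partial_s$. Embed a neighbourhood of the attractor in $\mathbb R^N$. Extend vector fields to a tubular neighbourhood by parallel transport of normal vectors, combined with contraction at rate $2$. Extend observables as constants on the normal fibres. This gives a hyperbolic attractor on which the flow is not mixing.

### 5.1. The shadowing term can have the wrong sign

Let $b_1,b_2$ be smooth bumps of unit integral, supported in $(0.1,0.4)$ and $(0.6,0.9)$ respectively. Take
$$f=\partial_s+p\,b_2(s)X(\vartheta)\partial_\vartheta,\qquad J=b_1(s)H(\vartheta),$$
$$X=\frac{\sin4\pi\vartheta}{2\pi},\qquad H=\cos2\pi\vartheta+\cos4\pi\vartheta .$$
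To first order, the angle returns under $\vartheta\mapsto2(\vartheta+pX)$. The derivative of its invariant density is $-2\cos2\pi\vartheta$, so $\mathcal J^\infty_{\mathrm dp}=-1$.

At $s=0$, the angular component of the shadowing direction is
$$v(\vartheta)=-\sum_{k\ge0}2^{-k}X(2^k\vartheta).$$
The shadowing term is therefore $\mu(j)=\int_0^1H'v\,d\vartheta=+1$, which has the wrong sign. By (9), the integral of $\psi$ over one return is cohomologous to $X'=2\cos4\pi\vartheta$. This gives $\sigma(a,\psi)=2$, and (7) returns the correct value $1-2=-1$.

### 5.2. Periodic boundary conditions can diverge

Keep the same system. On the attractor, let
$$\Gamma=\sum_{k\ge1}2^{-k}H'(\vartheta_{-k}),$$
where $\vartheta_{-k}$ is the angle $k$ returns earlier. This function is continuous. It is not identically zero, because $2\Gamma\circ\Phi-\Gamma=H'$.

Choose disjoint small coordinate boxes $B_1,B_2$, centred on the attractor at $s=0.05$, with $|v|\ge c$ on $B_1$ and $|\Gamma|\ge c$ on $B_2\cap\Lambda$. For large $N$ we may take the embedding affine on each box, with coordinate directions $(e_0,e_1,e_2,e_3)$ on $B_1$ and $(e_0,e_4,e_5,e_6)$ on $B_2$. Here the $e_i$ are orthonormal, $e_0=\partial_s$, and $e_1=\partial_\vartheta$ on $B_1$. Since $\Phi$ is mixing, the event $x(0)\in B_1$, $x(T)\in B_2$ has probability bounded below for large integers $T$.

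On this event, solve the problem of [1]: $\eta$ is constant, $y(0)=y(T)$ and $f^\top y(0)=0$. The $e_0$ component forces $\eta=0$. Let $y^\parallel$ be the $(e_1,e_2,e_3)$ part of $y(0)$. These directions are normal at $x(T)$, so
$$|y^\parallel|\le e^{-2T}|y(0)|,\qquad |y(0)|=|y(T)|\le C2^T(|y^\parallel|+1)+e^{-2T}|y(0)| .$$
Hence $|y^\parallel|\le C(2e^{-2})^T\to0$. The same inequalities without forcing show that the problem is nonsingular for large $T$.

After $k$ returns, the angular component of $y$ is $v(\vartheta_k)-2^k\big(v(\vartheta_0)+o(1)\big)$. The computed sensitivity is therefore
$$-\frac{2^T}{T}\big[v(\vartheta_0)\,\Gamma(x(T))+o(1)\big].$$
It diverges exponentially on an event whose probability does not tend to zero. So the $1/T$ bound in [1] on the probability of a large error does not follow from hyperbolicity alone.

### 5.3. A sharp cutoff of the lags need not converge

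On the same attractor, take $f=(1+p\cos2\pi s)\partial_s$ and $J=\sin2\pi s$. The invariant density of $s$ is even, so the sensitivity is zero. The formulas for flows in [13, 14] start from the limit, as $L\to\infty$, of
$$\int_0^L\mu\big(f_p\cdot\nabla(J\circ\varphi_t)\big)dt=\int_0^L\pi\cos2\pi t\,dt=\tfrac12\sin2\pi L .$$
This limit does not exist, so their assumption of decaying correlations cannot simply be dropped. The theorem applies to this system unchanged.

## 6. Conclusions

Folding the periodic shadowing problem removes its singularities for every system. Under hyperbolicity it also gives a uniformly bounded shadowing error and a uniformly conditioned multiple-shooting matrix. The Green matrix of the folded problem, combined with a Gaussian-smoothed lag window, recovers the part of the derivative that shadowing omits. The resulting method converges to the true sensitivity on every hyperbolic attractor of a flow, with error $O(\sqrt{\log T/T})$ and a normal limit law.

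There are limitations. The method uses second derivatives of the vector field, as the existing corrections do. Its dense implementation costs $O(N^3)$ per unit time, which exceeds the cost of fast response when there are few unstable directions. The analysis assumes exact integration and uniform hyperbolicity, and it does not decide whether another estimator can avoid the logarithm. Performance on practical systems remains to be tested.

## Appendix A. Multiple-shooting solution of the folded problem

Take nodes $0=t_0<\dots<t_n=T$ with spacings between $1/2$ and $1$, and let $Y_i=Y(t_{i+1},t_i)$. The multiple-shooting equations [25] are
$$y_{i+1}-Y_iy_i=h_i,\qquad z_i-Y_i^\top z_{i+1}=k_i,\qquad z_0+y_0=c_0,\qquad z_n-y_n=c_1 .$$
For (2), only the $h_i$ are nonzero. With the unknowns ordered as pairs $(y_i,z_i)$, the matrix is block banded and can be factorised in $O(N^3T)$ operations.

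On $\Lambda$, its condition number in the maximum norm is bounded independently of $T$. To see this, take a right-hand side of norm one. By (4) and its transpose, both recursions have particular solutions bounded by $C$. Subtracting them leaves homogeneous recursions with bounded boundary data $c_0',c_1'$. Since $z_i^\top y_i$ is then constant,
$$|y_0|^2+|y_n|^2=c_0'^\top y_0-c_1'^\top y_n .$$
This bounds the end values of $y$ and $z$, and (4) bounds the interior values.

To compute $\Pi_T$, propagate the subspace $\{z=-y\}$ of $\mathbb R^{2N}$ forward from $0$ under the homogeneous system. Propagate $\{z=y\}$ backward from $T$. Reorthonormalise both bases at each node. The conserved form $z^\top y$ is negative definite on the first subspace and positive definite on the second, so they are complementary.

Split $(v,0)$ along these two subspaces. The $y$-part of the component in the first one is $\Pi_T(t_i)v$. Between nodes, $\dot\Pi_T=A\Pi_T-\Pi_TA$. The total cost is again $O(N^3T)$.

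## Appendix B. Proof of Lemma 4

We use a blocked form of the martingale decomposition of Gordin and Hannan [26]. Let $G=\hat F$. Then $\nu(G)=0$, and $\|G\|_{L^q(\nu)}\le Cm$ by Jensen's inequality.

Let $E_k$ denote conditional expectation given the coordinates $\le k$. After increasing $\theta<1$ if necessary, Hölder continuity and (F2) give
$$\|G-E_kG\|_\infty+\|E_{-k}G\|_\infty\le Cme^\ell\theta^k,\qquad k\ge0 .$$
For the second term, first approximate $G$ by a function of the coordinates in $[-k/2,k/2]$, and then apply the mixing bound.

Choose an integer $d\le C\ell$ with $e^\ell\theta^d\le1/2$, and put $\Delta_i=E_{(i+1)d}G-E_{id}G$. Then
$$G=\sum_{i\in\mathbb Z}\Delta_i,\qquad \|\Delta_i\|_{L^q(\nu)}\le Cm2^{-|i|}.$$
For $i=-1,0$ the bound follows from the $L^q$ bound on $G$. For the other $i$ it follows from the previous display.

For fixed $i$, the variables $\Delta_i\circ S^k$, with $k$ in one residue class modulo $d$, are martingale differences. At most $\min(n,d)$ classes occur, each with at most $\lceil n/d\rceil$ terms. The inequalities of Doob and Burkholder therefore bound the maximal partial sum in $L^q$ by
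$$C\min(n,d)\sqrt{\lceil n/d\rceil}\,\|\Delta_i\|_{L^q(\nu)}\le C\sqrt{nd}\,\|\Delta_i\|_{L^q(\nu)}.$$
Summing over $i$ proves (10).

Up to an error $O(\|F\|_\infty)$, the integral in (11) is a sum over at most $CT$ laps. The starting sequence has the law $\nu'=(r/\nu(r))\,\nu$, and $\nu'\le C\nu$. So (11) follows from (10). ∎

## Appendix C. The limit law

We use Bernstein's method of blocks. Let $F^\circ=F-\mu(F)$, with $F$ as in (12), and let $G$ be its lap integral. Write $\bar r=\nu(r)$ and $n=\lfloor T/\bar r\rfloor$.

*Reduction to a fixed number of laps.* By the ergodic theorem, the number of laps completed by time $T$ is $n(1+o(1))$ in probability. Applying (10) to the laps within $\epsilon n$ of $n$, and then letting $\epsilon\to0$, gives
$$\int_0^TF^\circ\circ\varphi_t\,dt=\sum_{k<n}G\circ S^k+o(\sqrt{TL})$$
in probability under $\nu'$.

*Blocks.* Let $d=\lceil D_0L\rceil$. Since $L\ge\log T$, we can fix $D_0$ so large that, for large $T$, two conditions hold:

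- $G$ and $r$ are uniformly within $T^{-3}$ of their conditional expectations given the coordinates in $[-d,d]$.
- The mixing coefficient $C\theta^d$ in (F2) is at most $T^{-3}$.

Replace $G$ and $r$ by these conditional expectations. For a large constant $D$, divide the laps alternately into gaps of length $3d$ and blocks of length $\lfloor DL/\bar r\rfloor$, starting with a gap.

Different blocks depend on ranges of coordinates separated by at least $d$, and these ranges are also that far from the range of $r$. By (F2), under either $\nu$ or $\nu'$, the block sums are within $O(T^{-2})$ in total variation of independent copies of one centred variable $Z$.

Under $\nu$, the gap sums are nearly independent in the same sense. There are $O(T/(DL))$ of them, each of variance $O(L^2)$ by (10). They contribute $O(\sqrt{TL/D})$ in probability under $\nu$, and hence under $\nu'$. The final incomplete piece is negligible.

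By (10), $\|Z/L\|_4\le C\sqrt D$. Suppose that $\mathbb E(Z/L)^2$ tends to a limit $V_D$. Lyapunov's central limit theorem then shows that the sum over the blocks, divided by $\sqrt{TL}$, is asymptotically normal with variance $V_D/(D+3D_0\bar r)$.

*The variance.* Divided by $L$, the starting time and duration of the first block tend in probability to $3D_0\bar r$ and $D$. Since $\|F^\circ\|_1\le C$, stationarity shows that $Z/L$ has the same limit law as $L^{-1}\int_0^{DL}F^\circ\circ\varphi_t\,dt$.

By (11), removing the Gaussian smoothing from $u$ changes the first factor in (12) by $O(L^{-3/4})$ in $L^4$. It therefore changes $F$ by $O(L^{-1/4})$ in $L^2$. By (F3) and continuous mapping, $Z/L$ converges in law to $\int_0^D(W-\mathbb EW)\,ds$, where
$$W(s)=\tfrac12\big[B^a(s+1)-B^a(s-1)\big]\big[B^\psi(s+2)-B^\psi(s-2)\big]$$
and $(B^a,B^\psi)$ is the limiting Brownian motion. The fourth-moment bound gives convergence of second moments, so $V_D$ exists.

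Put $u_1=\frac121_{[-1,1]}$ and $v_1=1_{[-2,2]}$, so that $u_1*v_1=\tau_1$. Wick's formula gives
$$\operatorname{Cov}(W(0),W(s))=\sigma(a,a)\sigma(\psi,\psi)\,(u_1*u_1)(s)\,(v_1*v_1)(s)+\sigma(a,\psi)^2\,\tau_1(s)^2 .$$
Both functions of $s$ have integral $\int\tau_1^2=10/3$. Hence $V_D/D\to V$, and letting $D\to\infty$ completes the proof. ∎

## Appendix D. Initial conditions off the attractor

The strong stable foliation is absolutely continuous, and $\mu$ is absolutely continuous along centre-unstable leaves. Consequently, Lebesgue-almost every $x_0$ in the basin lies on the strong stable leaf of a point in any prescribed set of full $\mu$-measure [20, 27]. Choose such a point $x_*\in\Lambda$ for which (iii) holds. Then $|\varphi_tx_0-\varphi_tx_*|\le Ce^{-ct}$.

By roughness of exponential dichotomies [28], the matrix $A$ along $x_0$ has a dichotomy on $[0,\infty)$. The argument based on (6) then bounds the forced and jump solutions of the folded problem along $x_0$, uniformly in $T$.

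Subtract the corresponding bounded solution along $x_*$. The difference has bounded end values and solves the linear equation along $x_*$ with a forcing $O(e^{-ct})$. By (4), it satisfies a bound of the form (5). The values of (3) for $x_0$ and $x_*$ therefore differ by $O(L/T)$, which proves (iii) for $x_0$. ∎
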